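\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheoremstyle{parag}{\topsep}{\topsep}{}{}{\bfseries}{}{ }{}
\theoremstyle{parag}
\newtheorem{pp}[defn]{}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tt}{\mathfrak t}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}

\title{\sffamily Completing log affine polytopes:\\
a short proof of the classification of toric log symplectic manifolds}
\author{Claude}
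\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Delzant correspondence of
Gualtieri, Li, Pelayo and Ratiu for log symplectic manifolds with normal
crossing degeneracy locus. The codomain of the tropical momentum map is
obtained by attaching to the orbit space its outward normal cones. A single
convex function then shows that this codomain is complete and that the
polytope is convex. The symplectic part of the proof is a computation in polar
coordinates, with no Moser argument and no blow-up. We also correct two points
in the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Atiyah, Guillemin--Sternberg and Delzant \cite{At,GS,De}, a
compact symplectic toric manifold is determined by a convex polytope.
Guillemin, Miranda, Pires and Scott \cite{GMPS} carried this over to symplectic
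forms with a logarithmic pole along a smooth hypersurface, and Gualtieri, Li,
Pelayo and Ratiu \cite[Theorem~6.3]{GLPR} to poles along a normal crossing
divisor. There the polytope $\Delta$ lies in a \emph{tropical welded space}
instead of a vector space, and it must be supplemented by a torus bundle and a
logarithmic cohomology class. Our purpose is to give a simpler proof of this
last theorem.

The original proof is the only one we know of. It classifies welded spaces by
cubic complexes decorated with fans, welds a space from the complex of
$\Delta$, and embeds $\Delta$ in it by continuation along paths and a covering
argument. On the symplectic side it uses an iterated compressed blow-up, an
inductive normal form based on Moser's method, and a second, global Moser
argument.

We replace these steps by three observations. First, the ambient space can be
written down:
\[
X=\{(b,\nu) : b\in\Delta,\ \nu \text{ lies in the outward normal cone of }
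\Delta \text{ at } b\}.
\]
It contains $\Delta$ by construction. The function $|\nu|$ is proper, and it is
Lipschitz and convex along straight lines, so $X$ is complete and $\Delta$ is
convex. Convexity in turn lets us extend the torus bundle and its form from
$\Delta$ to $X$. (Both convexity and this extension are left implicit in the
original proof.) Second, the momentum $1$-form is a coframe on $\Delta$, so an
exact change of the symplectic form is undone by an explicit gauge
transformation. Third, in a linear chart for the action, everything we need
can be read off on the real locus, where smoothness on the quotient is a matter
of parity. The normal form then takes only a rescaling of the radii.

Here is a summary of the result. The full statement, which includes
non-Hamiltonian actions, is Theorem~\ref{main}.

\begin{theorem*}[Delzant correspondence]
The orbit space of a compact connected Hamiltonian toric log symplectic
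manifold is a convex Delzant log affine polytope $\Delta$ in a tropical welded
space $X$, and the manifold is a symplectic cut of a principal torus bundle
over $X$. The bundles that occur are those whose obstruction class vanishes.
For a fixed polytope and bundle, the isomorphism classes of marked manifolds
form an affine space over $H^2(\Delta,\log D)$.
\end{theorem*}

Read literally, the statement in \cite{GLPR} fails at two points. The first is
that orientability of the manifold alone is not enough
(Example~\ref{pillow}): stabilizers must preserve the sides of the hypersurfaces
of the divisor. This holds if ``orientable'' is understood to apply to the
hypersurfaces as well, and it is forced by the conclusion of the theorem. We
assume only this necessary condition, and no orientability. The second is that
$H^2(\Delta,\log D)$ need not act freely on isomorphism classes
(Example~\ref{large}). It does so once one remembers a homotopy class of
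identifications with the fixed bundle, which we call a marking. We prove the
classification both with and without markings.

Several ingredients are borrowed. Reducing to a principal bundle by undoing
Lerman's cut \cite{Le} is Meinrenken's idea \cite{Me}, developed by Karshon and
Lerman \cite{KL} and used in \cite{GLPR}. Our treatment of it in charts is
close to that of Karshon and Kuroki \cite{KK} for smooth actions, and the
smoothness of the transition maps is an instance of a theorem of Haefliger and
Salem \cite{HS}. Section~\ref{principal} is the logarithmic form of the
classification of Lagrangian fibrations \cite{Du,DD}, with the obstruction
class computed as in \cite{GLPR}. Lemma~\ref{affine} follows
\cite[\S A.1]{GLPR}, and the dimension count in Lemma~\ref{slice} is standard
in toric geometry \cite{De}. Pushing a locally convex boundary outward along
its normals is a classical device in Riemannian geometry \cite{Gr,CEG}; for
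other routes from local to global convexity of momentum images see
\cite{BK,DP}. What we add is the use of this device to construct the welded
space, together with the resulting proof. None of these works is needed to
check the arguments.

After fixing notation, we construct $X$ in Section~\ref{logaffine}, treat free
actions in Section~\ref{principal}, and reduce to them in
Section~\ref{cutting}. Section~\ref{correspondence} contains the main theorem
and the two examples. The appendix contains the local normal forms and the
comparison with welding.

\section{Notation and conventions}\label{notation}

\begin{enumerate}
\item {\it Tori:} $T=\Tt/2\pi\Lambda$ is an $n$-torus and $U=\Tt^*$. We fix an
inner product on $U$ and use it to regard elements of $\Tt$ as vectors in $U$.
Infinitesimal $T$-actions are denoted by $\rho$. Pullbacks along quotient maps
are usually left out of the notation.

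\item {\it Divisors:} Manifolds may have corners. A divisor is a finite union
of closed connected embedded hypersurfaces with normal crossings: each point is
the centre of a chart in which those through it are $x_1=0,\dots,x_k=0$. Some
may lie in the boundary, so $x=(x_1,\dots,x_k)$ ranges over a product $Q$ of
lines and half-lines $\RR_+=[0,\infty)$. Logarithmic forms are generated by the
$dx_i/x_i$ and the differentials of the other coordinates, and their cohomology
is written $H^\bullet(X,\log D)$. Identities between such forms may be checked
on a dense open set. A log symplectic form is a closed nondegenerate
logarithmic $2$-form.

\item {\it Log affine manifolds:} A log affine manifold $(X,D,\xi)$ is an
$n$-manifold with a divisor and a closed $U$-valued logarithmic $1$-form which
is a coframe, that is, an isomorphism $T_pX(-\log D)\to U$ at each $p$. It is
\emph{complete} if the commuting vector fields $\xi^{-1}(u)$ integrate to an
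action $p\mapsto p+u$ of $U$.

\item {\it Monodromy:} A \emph{logarithmic primitive} of a closed logarithmic
$1$-form is a primitive on the complement of the divisor which, near each point
of the divisor, is $\sum v_i\log|x_i|$ plus a smooth function, with $v_i$
constant. Its existence is what it means for the Mazzeo--Melrose component of
the form in ordinary $H^1$ to vanish (compare \cite[\S3.1]{LLSS}). If $\xi$ has
one, $X$ has \emph{trivial affine monodromy}. If moreover $X$ is complete and
$\partial X\subset D$, it is a \emph{tropical welded space}.

\item {\it Toric manifolds:} By a toric log symplectic manifold we mean a
compact connected log symplectic $2n$-manifold $(M,Z,\omega)$, with
$\partial M\subset Z$, and an effective $T$-action which preserves $Z$ and
$\omega$, is Lagrangian (that is, $\omega(\rho(a),\rho(a'))=0$), and satisfies:
\begin{itemize}
\item[(S)] no element of $T$ fixing a point of a hypersurface of $Z$ exchanges
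the two local sides of that hypersurface.
\end{itemize}
As $T$ is connected, it preserves each hypersurface, and (S) holds whenever
they are two-sided. The action is \emph{Hamiltonian} if $i_\rho\omega$ has a
logarithmic primitive. A \emph{tropical momentum map} is a proper invariant
smooth map $\mu$ to a log affine manifold with $i_\rho\omega=-\mu^*\xi$.

\item {\it Results assumed:} Beyond calculus on manifolds we use three facts.
Principal $T$-bundles over $B$ are classified by their Chern class in
$H^2(B;\Lambda)$. The nearest point projection onto a closed convex set in a
Euclidean space is continuous, and the distance to the set is convex and
$1$-Lipschitz. A smooth function $f(r,y)$ which is even in each of
$r_1,\dots,r_\ell$ is a smooth function of $(r_1^2,\dots,r_\ell^2,y)$
(Whitney \cite{Wh}).
\end{enumerate}

\section{Log affine manifolds}\label{logaffine}

\subsection{Polytopes and blocks}

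\begin{pp}
An orbit space comes with no ambient manifold, so we first define polytopes
intrinsically.
\end{pp}

\begin{defn}\label{polytope}
A \textbf{Delzant log affine polytope} is a compact connected log affine
manifold $(\Delta,D,\xi)$ each of whose points is the centre of a
\textbf{Delzant chart}: a chart $(x,s,y)$ with values in
$Q\times\RR_+^\ell\times\RR^m$ in which $D=\{x_1\cdots x_k=0\}$ and
\[
ds_j=\IP{\xi,a_j}\qquad(1\le j\le\ell),
\]
where $a_1,\dots,a_\ell$ is part of a basis of $\Lambda$.
\end{defn}

\begin{pp}\label{faces}
The faces given locally by $s_j=0$ are called \emph{nonsingular}, and
$\Delta^\circ$ denotes their complement. Such a face determines its
\emph{normal} $a_j$, the primitive vector for which $\IP{\xi,a_j}$ is an inward
conormal. Hence it also determines the function $s_j$ near it.

Following \cite[\S5.1]{GLPR}, a \emph{polytope in} a complete log affine
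manifold $X$ is a closed $n$-dimensional submanifold with corners with the
following property. Each face not contained in the divisor is transverse to all
its strata and lies in an \emph{affine linear hypersurface}, that is, a
connected embedded hypersurface invariant under a hyperplane of $U$. The
polytope is \emph{convex} if it meets each component of the complement of the
divisor in a convex set. A compact connected polytope satisfying the Delzant
condition of \cite{GLPR} fits Definition~\ref{polytope}, with its affine
boundary defining functions as the $s_j$. Theorem~\ref{completion} gives the
converse.
\end{pp}

\begin{pp}\label{blocks}
Let $v_1,\dots,v_k\in U$ be independent, with orthogonal complement $W$. The
associated \emph{block} is the log affine manifold $Q\times W$ with
\[
\xi=dF_0,\qquad F_0(x,w)=\sum v_i\log|x_i|+w .
\]
A vector $\sum t_iv_i+w'$ acts on it by $x_i\mapsto e^{t_i}x_i$ and
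$w\mapsto w+w'$. By Lemma~\ref{affine}, each point of $\Delta$ is the centre of
an \emph{affine chart}: an isomorphism with a neighbourhood of the origin in
the subset $Q\times C$ of a block, where the normals $a_j$ at that point lie in
$W$ and
\[
C=\{w\in W:\IP{w,a_j}\ge0 \text{ for } 1\le j\le\ell\}.
\]
\end{pp}

\subsection{Construction of the tropical welded space}

\begin{pp}
For $b\in\Delta$, let $N_b\subset U$ be the convex cone generated by the
vectors $-a$, where $a$ runs over the normals of the nonsingular faces through
$b$. Put
\[
X=\{(b,\nu)\in\Delta\times U:\nu\in N_b\},\qquad \delta(b,\nu)=|\nu|.
\]
Give $X$ the subspace topology, identify $\Delta$ with $\delta^{-1}(0)$, and
let $D_X\subset X$ be the preimage of $D$.
\end{pp}

\begin{theorem}\label{completion}
The space $X$ is a complete log affine manifold with $\partial X\subset D_X$,
and $\Delta$ is a polytope in $X$. For each $p\in X$ the set
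$K_p=\{u\in U:p+u\in\Delta\}$ is convex and contains some $u$ with
$p+u\in\Delta^\circ$. If $\Delta$ has trivial affine monodromy, then $X$ is a
tropical welded space and $\Delta$ is convex in it.
\end{theorem}

\begin{proof}
\emph{Charts.} Take an affine chart $(x,w)$, and let $\pi:W\to C$ be the
nearest point projection. The normal cone of $C$ at $w(b)$ is $N_b$, so
$\pi^{-1}(w(b))=w(b)+N_b$. Therefore
\[
(b,\nu)\longmapsto(x(b),\,w(b)+\nu)
\]
is a homeomorphism from the part of $X$ over the chart onto an open subset of
the block, with inverse $(x,w)\mapsto((x,\pi w),\,w-\pi w)$. In this chart of
$X$,
\begin{equation}\label{dist}
\delta(x,w)=\operatorname{dist}(w,C).
\end{equation}

Let $(x',w')$ be a second affine chart, and let $b$ lie in both domains. Number
the coordinates so that $x_i$ and $x_i'$ vanish at $b$ exactly for $i\le k_0$,
and define the same hypersurface for each such $i$. Then $v_i=v_i'$ for
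$i\le k_0$, both being the residue of $\xi$. So $F_0'-F_0$ is smooth near $b$
with zero differential. It is thus a constant $\kappa$, and
\[
\sum_{i\le k_0}v_i'\log|x_i'/x_i|+\sum_{i>k_0}v_i'\log|x_i'|+w'
=\sum_{i>k_0}v_i\log|x_i|+w+\kappa .
\]
Adding $\nu$ to both sides shows that the same equation relates the two charts
of $X$. Each function inside a logarithm is nonzero and of constant sign near
$b$. Taking components in $U=\bigoplus\RR v_i'\oplus W'$ therefore expresses
$(x',w')$ smoothly in terms of $(x,w)$, and $dF_0'=dF_0$. Thus $X$ is log
affine, with $\partial X\subset D_X$.

\step{Completeness and convexity.} The function $\delta$ is proper, because $X$
is closed in $\Delta\times U$ and $\Delta$ is compact. Along an integral curve
of $\xi^{-1}(u)$, the coordinate $w$ moves with a constant velocity of norm at
most $|u|$. By \eqref{dist}, $\delta$ is locally, hence globally,
$|u|$-Lipschitz and convex along the curve. The first property keeps the curve
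in a compact set for bounded time, so $X$ is complete. The second says that
$u\mapsto\delta(p+u)$ is convex, so its zero set $K_p$ is convex. Finally
$(b,\nu)-\nu=b$, and a small $u$ pairing positively with all the normals at $b$
moves $b$ into $\Delta^\circ$.

\step{Faces.} In the charts, $\Delta\subset X$ is $Q\times C\subset Q\times W$.
So we need only find an affine linear hypersurface containing a given
nonsingular face, with normal $a$. Put
$f(p)=\sup\{-\IP{u,a}:u\in K_p\}\in(-\infty,\infty]$, so that
$f(p+u)=f(p)+\IP{u,a}$. For $p=(x,w)$ near the origin of a chart centred on the
face, $u=-w$ is a local maximizer, and by convexity a global one. Hence
$f=\IP{w,a}$ there. So $f$ is a smooth submersion on a $U$-invariant
neighbourhood of the face, and a component of its zero set is the hypersurface
required.

\step{Monodromy.} A logarithmic primitive $F$ on $\Delta$ equals $F_0$ plus a
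constant in each connected affine chart. Hence $F(b,\nu)=F(b)+\nu$ is a
logarithmic primitive on $X$. The orbits in $X\setminus D_X$ are open and
connected, so they are its components. Since $F(p+u)=F(p)+u$, the map $F$
identifies the component of $p$ with $U$, and its intersection with $\Delta$
with the convex set $F(p)+K_p$.
\end{proof}

\begin{corollary}\label{homotopy}
The restriction maps $H^\bullet(X;\Lambda)\to H^\bullet(\Delta;\Lambda)$ and
$H^\bullet(X,\log D_X)\to H^\bullet(\Delta,\log D)$ are isomorphisms.
\end{corollary}

\begin{proof}
As $\Delta^\circ$ is open in $X$, a vector moving $p$ into $\Delta^\circ$ does
the same for nearby points. As the $K_p$ are convex, a partition of unity gives
a smooth map $u:X\to U$ with $u(p)\in K_p$. The homotopy $R(p,t)=p+t\,u(p)$
joins the identity to a map into $\Delta$, and by convexity it keeps $\Delta$
inside $\Delta$. So the inclusion is a homotopy equivalence. Moreover
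$R^*\xi=\xi+d(tu)$ and $\xi$ is a coframe, so $R$ pulls logarithmic forms back
to logarithmic forms. The usual homotopy operator
$\int_0^1i_{\partial_t}R^*(\cdot)\,dt$ therefore acts on the logarithmic
complexes of both $X$ and $\Delta$, which gives the second isomorphism.
\end{proof}

\section{Toric log symplectic manifolds: the principal case}\label{principal}

\begin{pp}
Let $(B,D,\xi)$ be log affine and let $P\to B$ be a principal $T$-bundle,
equipped with the preimage of $D$. Call an invariant log symplectic form on $P$
\emph{compatible} if $i_\rho\omega=-\xi$. The \emph{obstruction class} of $P$
is $[\IP{\xi\wedge d\vartheta}]\in H^3(B,\log D)$, where $\vartheta$ is any
connection form. A gauge transformation is a smooth map $g:B\to T$, and its
homotopy class is given by $[dg]/2\pi$, which can be any element of
$H^1(B;\Lambda)$. We put
\[
L=\{2\pi\IP{[\xi]\wedge\gamma}:\gamma\in H^1(B;\Lambda)\}\subset H^2(B,\log D).
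\]
\end{pp}

\begin{prop}\label{forms}
Compatible forms exist on $P$ if and only if its obstruction class vanishes. In
that case their classes modulo null-homotopic gauge transformations form an
affine space over $H^2(B,\log D)$. Their classes modulo all gauge
transformations form the quotient of this affine space by $L$.
\end{prop}

\begin{proof}
The invariant logarithmic $2$-forms with $i_\rho\omega=-\xi$ are the forms
$\omega=\IP{\xi\wedge\vartheta}+\beta$, with $\beta$ a logarithmic $2$-form on
$B$. Since $\dim B=n$, in a basis of $\Tt$ we have
\begin{equation}\label{top}
\omega^n=\pm\,n!\;\xi_1\wedge\dots\wedge\xi_n\wedge
\vartheta_1\wedge\dots\wedge\vartheta_n ,
\end{equation}
so all of them are nondegenerate. Such a form is closed exactly when
$d\beta=\IP{\xi\wedge d\vartheta}$. This proves the first claim, and shows that
the compatible forms are an affine space over the closed logarithmic $2$-forms.

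A gauge transformation $g$ adds $\IP{\xi\wedge dg}$ to $\omega$, and the
classes of these forms make up $L$. It is null-homotopic exactly when
$g=\exp h$ for a smooth $h:B\to\Tt$, and it then adds $-d\IP{\xi,h}$. As $\xi$
is a coframe, $\IP{\xi,h}$ is an arbitrary logarithmic $1$-form.
\end{proof}

\begin{corollary}\label{extend}
Every principal bundle with compatible form over $\Delta$ is isomorphic to the
restriction of one over $X$.
\end{corollary}

\begin{proof}
By Corollary~\ref{homotopy} the bundle extends to $X$, and the obstruction
class of the extension vanishes. Choose a compatible form on it. By the same
corollary we can add a closed form on $X$ so that, over $\Delta$, the result
differs from the given form by an exact form on $\Delta$. A gauge
transformation removes this difference.
\end{proof}

\section{Polytopes and symplectic cutting}\label{cutting}

\begin{pp}\label{model}
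Given a basis $a_1,\dots,a_n$ of $\Lambda$ and $k+\ell+m=n$, consider
\[
Y=Q\times\CC^\ell\times(S^1)^{n-\ell}\times\RR^m
\]
with coordinates $(x,z_1,\dots,z_n,y)$ and divisor $x_1\cdots x_k=0$, where
$\exp(\sum t_ja_j)$ multiplies $z_j$ by $e^{it_j}$. Write
\begin{equation}\label{polar}
z_j=\sqrt{2s_j}\,e^{i\theta_j}\quad(j\le\ell),\qquad
z_j=e^{i\theta_j}\quad(j>\ell).
\end{equation}
The orbit map is $(x,s,y)$. The \emph{angle map} $\theta=\sum\theta_ja_j$ is an
equivariant map to $T$, defined where all $z_j\neq0$. A \emph{standard chart}
on a toric manifold is an equivariant, divisor-preserving diffeomorphism from
an invariant open set onto a neighbourhood of the central orbit $(x,s,y)=0$
in $Y$.

By Proposition~\ref{normal}, $\Delta=M/T$ is a Delzant log affine polytope, and
each orbit is the centre of an \emph{adapted} chart: a standard chart for which
$(x,s,y)$ is a Delzant chart with normals $a_1,\dots,a_\ell$. In it,
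\begin{equation}\label{omega}
\omega=\IP{\xi\wedge d\theta}+\beta
\end{equation}
for a logarithmic $2$-form $\beta$ on the Delzant chart.

We can recentre a chart at any of its orbits without changing $\theta$, by
counting the nonvanishing $x_i$ and $s_j$ among the $y$'s. So when we compare
two charts near a point of $\Delta$, we may assume that both are centred there.
By Paragraph~\ref{faces}, after reordering they then have the same $a_j$ and
$s_j$ for $j\le\ell$.
\end{pp}

\begin{prop}\label{equivalence}
Let $\Delta$ be a Delzant log affine polytope. Symplectic cutting along the
nonsingular faces is an equivalence between principal bundles with compatible
form over $\Delta$ and toric log symplectic manifolds with orbit space
$\Delta$. On both sides the morphisms are the equivariant symplectomorphisms
covering the identity of $\Delta$.
\end{prop}

\begin{proof}
\emph{The cut.} Let $P_\cut$ be obtained from $P$ by dividing each fibre $P_b$
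by the torus generated by the normals at $b$. Choose a Delzant chart, a basis
of $\Lambda$ extending its normals, and a trivialization $\theta$ of $P$ over
it. Then \eqref{polar} identifies the corresponding part of $P_\cut$ with an
open subset of $Y$. For a second such choice with the same centre,
$\theta_j'-\theta_j$ (for $j\le\ell$) and $\theta_j'$ (for $j>\ell$) are
integer combinations of $\theta_{\ell+1},\dots,\theta_n$ plus smooth functions
on $\Delta$. Hence each $z_j'$ is smooth in the first chart, and $P_\cut$ is a
compact connected $T$-manifold.

The form on $P$ has the shape \eqref{omega}. Writing $\xi_j=\IP{\xi,a_j}$, we
have $\xi_j=ds_j$ for $j\le\ell$, so over $\Delta^\circ$ it equals
\begin{equation}\label{cutform}
\sum_{j\le\ell}\tfrac i2\,dz_j\wedge d\bar z_j
+\sum_{j>\ell}\xi_j\wedge d\theta_j+\beta .
\end{equation}
This extends to a closed logarithmic form on $P_\cut$. It is nondegenerate by
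\eqref{top}, because $ds_j\wedge d\theta_j$ is the area form of $\CC$. The
action is effective and Lagrangian, and (S) holds because the stabilizers are
connected.

This is the usual symplectic cut. Indeed, that cut is locally the quotient of
$\{s_j=\frac12|\zeta_j|^2\}\subset P\times\CC^\ell$ by the antidiagonal action
of $(S^1)^\ell$. The slice $\theta_1=\dots=\theta_\ell=0$ meets each orbit
once, and on it $\omega+\sum\frac i2d\zeta_j\wedge d\bar\zeta_j$ is
\eqref{cutform} with $z_j=\zeta_j$.

\step{The uncut.} Given $M$, we claim that the difference $\theta'-\theta$ of
the angle maps of two adapted charts extends smoothly across the nonsingular
faces of $\Delta$. Assume that the charts have the same centre, and restrict
the functions $z_j'$ to the real locus of the first, where $z_j=r_j\in\RR$ for
$j\le\ell$ and $z_j=1$ for $j>\ell$. For $i\le\ell$, the element
$\exp(\pi a_i)$ negates $z_i$ and $z_i'$ and fixes all other coordinates. Hence
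$z_j'/r_j$ (for $j\le\ell$) and $z_j'$ (for $j>\ell$) are smooth and even in
every $r_i$. By Whitney's theorem they are smooth functions on $\Delta$. Where
all $r_i>0$ we have $\theta=0$, and these functions equal $e^{i\theta_j'}$,
since $|z_j'|=r_j$ for $j\le\ell$. This proves the claim.

The maps $\theta'-\theta$ are thus the transition functions of a principal
bundle $\widetilde M\to\Delta$ which equals $M$ over $\Delta^\circ$. By
\eqref{omega} and \eqref{top}, $\omega$ extends to a compatible form on it.

Both constructions leave the part over $\Delta^\circ$ unchanged, and in charts
they are the substitution \eqref{polar} and its inverse. So they are mutually
inverse. Isomorphisms carry trivializations to trivializations and adapted
charts to adapted charts, so they pass through both constructions.
\end{proof}

\begin{remark}
We call $\widetilde M$ the \emph{symplectic uncut} of $M$. The bundle of that
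name in \cite[\S A.3]{GLPR} also equals $M$ over $\Delta^\circ$. Since
$\Delta^\circ\subset\Delta$ is a homotopy equivalence, the two have the same
Chern class.
\end{remark}

\section{Delzant correspondence}\label{correspondence}

\begin{pp}
As in \cite[\S4.2]{GLPR}, isomorphisms between manifolds with the same polytope
are required to commute with the momentum maps. Given
$c\in H^2(\Delta;\Lambda)$, fix a principal bundle $P$ with Chern class $c$. A
\emph{marking} of $M$ is a homotopy class of bundle isomorphisms
$\widetilde M\to P$.
\end{pp}

\begin{theorem}\label{main}
Let $(M,Z,\omega)$ be a toric log symplectic manifold in the sense of
Section~\ref{notation}.
\begin{enumerate}
\item The orbit space $M/T$ is a Delzant log affine polytope $(\Delta,D,\xi)$,
and the orbit map is a tropical momentum map.

\item Let $\Delta$ be any Delzant log affine polytope. A class
$c\in H^2(\Delta;\Lambda)$ is the Chern class of the uncut of a toric log
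symplectic manifold over $\Delta$ if and only if its obstruction class
vanishes. In that case the isomorphism classes of marked manifolds with
invariants $(\Delta,c)$ form an affine space over $H^2(\Delta,\log D)$. Those
of unmarked manifolds form the quotient of this affine space by $L$.

\item The action is Hamiltonian if and only if $\Delta$ has trivial affine
monodromy. In that case $\Delta$ is a convex polytope in a tropical welded
space $X$, of the kind constructed in \cite[\S3.2]{GLPR}, and $M$ is isomorphic
to the symplectic cut, along the nonsingular faces of $\Delta$, of a principal
bundle with compatible form over $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1:} This is Proposition~\ref{normal}. The orbit map is proper
because $M$ is compact.

\step{Part 2:} By Proposition~\ref{equivalence}, isomorphism classes of
manifolds with invariants $(\Delta,c)$ correspond to compatible forms on $P$
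modulo gauge transformations. For marked manifolds only the null-homotopic
gauge transformations are allowed. Now apply Proposition~\ref{forms}.

\step{Part 3:} A logarithmic primitive of $\xi$ pulls back to one of
$-i_\rho\omega$. Conversely, a logarithmic primitive $F$ of $-i_\rho\omega$ is
invariant, because the action is Lagrangian. In a standard chart
$F-\sum v_i\log|x_i|$ is smooth and invariant, so it is smooth on $\Delta$ by
Lemma~\ref{descent}. This proves the first assertion.
Theorem~\ref{completion} now exhibits $\Delta$ as a convex polytope in a
tropical welded space $X$, and Appendix~\ref{welding} matches $X$ with the
welding construction. By Corollary~\ref{extend}, $\widetilde M$ is isomorphic
to the restriction of a bundle with compatible form over $X$. The cut of that
bundle depends only on its restriction to $\Delta$, so it is isomorphic to $M$
by Proposition~\ref{equivalence}.
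\end{proof}

\begin{remark}
The locus removed from $M$ in passing to $\Delta^\circ$ has codimension two, so
$M$ is orientable exactly when $\Delta$ is. Markings make no difference when
$L=0$, for instance when $H^1(\Delta;\RR)=0$. Condition (S) is necessary for
$M$ to be a cut of a principal bundle, since a cut has connected stabilizers.
\end{remark}

\begin{example}\label{large}
The group $L$ can be nonzero in the Hamiltonian case. Take
$\Delta=(\RR/2\pi\ZZ)^2$ with
$\xi_j=d\phi_j/\sin\phi_j=d\log|\tan(\phi_j/2)|$, as in \cite[\S3.3]{GLPR}, and
\[
M_0=\Delta\times T^2,\qquad \omega=\xi_1\wedge d\theta_1+\xi_2\wedge d\theta_2 .
\]
The gauge transformation $\theta_1\mapsto\theta_1+\phi_2$ adds
$\xi_1\wedge d\phi_2$ to $\omega$. This form is not exact, because its residue
along the circle $\phi_1=0$ is $d\phi_2$. So $H^2(\Delta,\log D)$ does not act
freely on unmarked isomorphism classes.
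\end{example}

\begin{example}\label{pillow}
Orientability of $M$ cannot replace (S). The involution
$(\phi,\theta_1,\theta_2)\mapsto(-\phi,\theta_1+\pi,\theta_2)$ of $M_0$ is free
and commutes with $T$. It preserves the orientation, the form $\omega$, the
functions $\log|\tan(\phi_j/2)|$, and each of the four hypersurfaces of the
divisor. The quotient is therefore a compact orientable log symplectic manifold
with an effective, Lagrangian, Hamiltonian action. The points over $\phi=0$
have stabilizer $\ZZ/2$, so it is not a cut of a principal bundle.

Part~1 fails too. Near $\phi=0$ the orbit space is the disc $\RR^2/\{\pm1\}$,
in which the image of the divisor is an arc. In a log affine surface such a
divisor would be smooth, and $\IP{\xi,a}$ would have no pole along it for some
$a\ne0$. But no nonzero constant combination of $\xi_1$ and $\xi_2$ is smooth
at $\phi=0$.
\end{example}

\appendix
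\section{Appendix}

Each change of coordinates below multiplies the boundary defining functions by
positive functions, so the inverse function theorem applies in spite of the
corners.

\subsection{Local normal form for polytopes}

\begin{lemma}\label{affine}
Each point of a Delzant log affine polytope is the centre of an affine chart.
\end{lemma}

\begin{proof}
Work in a Delzant chart whose image is a box. Since $d\xi=0$, the coefficient
of $dx_i/x_i$ in $\xi$ is a constant $v_i$ on $x_i=0$. The $v_i$ are
independent because $\xi$ is a coframe. The form $\xi-\sum v_i\,dx_i/x_i$ is
smooth and closed, so it equals $d(\sum h_iv_i+w)$, where the $h_i$ are real
functions and $w$ is $W$-valued with $w(0)=0$. Replacing $x_i$ by $e^{h_i}x_i$
gives $\xi=\sum v_i\,dx_i/x_i+dw$. As $\IP{\xi,a_j}=ds_j$ has no pole,
$a_j\in W$ and $s_j=\IP{w,a_j}$. As $\xi$ is a coframe, $(x,w)$ has invertible
differential at the origin. So it is a chart with values in $Q\times C$.
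\end{proof}

\subsection{Local normal form for torus actions}

\begin{lemma}\label{slice}
Each orbit of a toric log symplectic manifold is the centre of a standard
chart.
\end{lemma}

\begin{proof}
We first repeat the proof of the slice theorem, keeping track of $Z$. Let $H$
be the stabilizer of $p$, and let $E_0$ be the tangent space at $p$ to the
intersection of the $k$ hypersurfaces through $p$. Take a chart $(x,e)$ centred
at $p$, with values in $Q\times E_0$ and with $de_p$ the identity on $E_0$.
Replace $x_i$ by $\int_Hx_i\circ h\,dh$, which by (S) is a positive multiple of
it, and replace $e$ by $\int_Hh^{-1}\circ e\circ h\,dh$. In the new chart $H$
acts linearly, and trivially on $Q$.

It follows that the interior of the fixed set of any element of $T$ is closed.
Since $M$ is connected and the action is effective, $H$ acts faithfully on
$E_0$. Let $V\subset E_0$ be an invariant complement to the tangent space of
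the orbit. The map $T\times_H(Q\times V)\to M$, defined near the central orbit,
is injective on that orbit and a local diffeomorphism along it. So it is a
diffeomorphism near it.

It remains to identify $H$ and $V$. Let $\ell=\dim H$. The logarithmic tangent
space $E=\RR^k\oplus E_0$ at $p$ is a faithful symplectic representation of
$H$. Its fixed subspace is symplectic and contains the isotropic subspace
$\rho(\Tt)_p$, whose dimension is at least $n-\ell$. So the symplectic
complement $E'$ of the fixed subspace has dimension $2\ell'\le2\ell$. An
invariant compatible complex structure diagonalizes the action on $E'$, and
embeds $H$ in $(S^1)^{\ell'}$. Hence $\ell'=\ell$, and $H=(S^1)^\ell$ acts on
$E'=\CC^\ell$ in the standard way. As $H$ acts trivially on $\RR^k$ and on the
orbit, $V\cong\CC^\ell\oplus\RR^m$, and $k+\ell+m=n$ by counting dimensions. As
$H$ is a subtorus, $T\cong H\times(S^1)^{n-\ell}$. Thus
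$T\times_H(Q\times V)\cong Y$.
\end{proof}

\begin{pp}
The \emph{real locus} $Y_\RR\subset Y$ is given by $z_j=r_j\in\RR$ for
$j\le\ell$ and $z_j=1$ for $j>\ell$. It maps onto the orbit space, with
$s_j=\frac12r_j^2$.
\end{pp}

\begin{lemma}\label{descent}
The restriction to $Y_\RR$ of an invariant logarithmic form, defined on an
invariant open subset of $Y$, is the pullback of a unique logarithmic form in
$(x,s,y)$. In particular, the invariant smooth functions are the smooth
functions of $(x,s,y)$.
\end{lemma}

\begin{proof}
The restriction is invariant under each sign change $r_j\mapsto-r_j$. So the
coefficient of a monomial containing exactly the $dr_j$ with $j\in J$ is odd in
those $r_j$ and even in the others. It is therefore $\prod_{j\in J}r_j$ times a
smooth function even in every $r_j$. Apply Whitney's theorem and
$r_j\,dr_j=ds_j$.
\end{proof}

\begin{prop}\label{normal}
The orbit space of a toric log symplectic manifold is a Delzant log affine
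polytope $(\Delta,D,\xi)$, with $D=Z/T$ and $i_\rho\omega=-\mu^*\xi$ for the
orbit map $\mu$. Each orbit is the centre of an adapted chart, and
\eqref{omega} holds in every standard chart.
\end{prop}

\begin{proof}
By Lemmas~\ref{slice} and~\ref{descent}, the maps $(x,s,y)$ form a smooth atlas
on the compact connected Hausdorff space $\Delta$, in which $D$ is a divisor.

In a standard chart, let $\xi$ and $\beta$ be the forms that
Lemma~\ref{descent} associates to $-i_\rho\omega$ and $\omega$. Where all
$z_j\ne0$, the form $i_\rho\omega$ is basic because the action is Lagrangian.
A basic form is determined by its restriction to the section $\theta=0$, which
lies in $Y_\RR$, so $i_\rho\omega=-\mu^*\xi$. Then
$\omega-\IP{\xi\wedge d\theta}$ is basic too, and for the same reason it equals
$\beta$. This proves \eqref{omega}. By density $i_\rho\omega=-\mu^*\xi$
everywhere, so $\xi$ is globally defined, and it is closed by Cartan's formula.
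By \eqref{top}, $\omega^n$ is a nowhere vanishing logarithmic volume form on
$Y$ times the determinant of $\xi$ in the frame $(dx/x,ds,dy)$. So $\xi$ is a
coframe.

It remains to adapt the chart, which we shrink so that it lies over a box. Fix
$j\le\ell$, and let $g$ be the coefficient of $ds_j$ in $\xi_j=\IP{\xi,a_j}$.
Since $\rho(a_j)$ vanishes where $z_j=0$, all other coefficients of $\xi_j$
vanish where $s_j=0$. In particular $g(0)\ne0$. Put $f=\int_0^{s_j}g\,ds_j$.
The closed form $\xi_j-df$ has no $ds_j$ term, so its coefficients do not
depend on $s_j$. They vanish at $s_j=0$, so $\xi_j=df$. Replacing $(z_j,a_j)$
by $(\bar z_j,-a_j)$ if necessary, we may assume that $g(0)>0$. Then
$f=e^{2h}s_j$ near the origin, with $h$ smooth, and replacing $z_j$ by
$e^{h}z_j$ gives a standard chart in which $\xi_j=ds_j$. Doing this for each
$j\le\ell$ gives an adapted chart.
\end{proof}

\subsection{Comparison with the welding construction}\label{welding}

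\begin{pp}
The construction in \cite[\S3.2]{GLPR} takes one block for each cube of a
complex, that is, for each $U$-orbit of the resulting space. The block of a
face is glued into the block of a cube as the subset where certain $x_i$ have
prescribed signs, by the map preserving $F_0$. We check that the space $X$ of
Theorem~\ref{completion} has this form when it has a logarithmic primitive $F$.

Every orbit $\sigma$ meets the compact set $\Delta$, so there are finitely
many. Let $\psi:O\to X$ be the inverse of a chart centred at a point of
$\sigma\cap\Delta$, where $O=\{|x_i|<\epsilon,\ |w|<\epsilon\}$. For $q$ in the
block, the $u$ with $q+u\in O$ form a nonempty convex set, on which
$\psi(q+u)-u$ is locally constant. So $\psi$ extends to an equivariant local
isomorphism from the whole block to $X$, and $F\circ\psi-F_0$ is constant.

Two points off the divisor with the same image have the same value of $F_0$, so
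they differ only in the signs of the $x_i$. One translation then moves both
into $O$, so they are equal. Being open, $\psi$ is therefore injective
everywhere. After composing it with a translation we have $F\circ\psi=F_0$.

Thus the union of the orbits whose closure contains $\sigma$ is a block. The
block of any orbit $\tau$ within it is the subset where those $x_i$ which are
nonzero on $\tau$ have the same signs as on $\tau$. Two blocks meet in a union
of such smaller blocks, and all the inclusions preserve $F_0$. This is the
welding. Finally, for $p\notin D_X$, the ray $p-tu$ converges to a point of
$\sigma$ exactly when $p$ lies in the block of $\sigma$ and $u$ is a strictly
positive combination of its residues $v_i$. Limits in $X$ are unique, so for
each $p$ these cones form a fan, which is the admissibility condition of
\cite{GLPR}.
\end{pp}

\end{document}
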